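# Stable Yang–Mills connections on pointwise pinched spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yang–Mills version of the Lawson–Simons conjecture asks whether every stable Yang–Mills connection on a compact, simply connected, ¼-pinched manifold of dimension at least five is flat. We show that under pointwise pinching the answer is no, and that no pinching constant suffices. For every δ<1 we construct a pointwise δ-pinched metric on S⁵ with an irreducible, strictly stable SU(2) Yang–Mills connection. In the positive direction, we prove the conjecture in the conformal class of the round Sⁿ for all n≥5, assuming only nonnegative sectional curvature. We also find the exact threshold among positively curved Berger 5-spheres, which occurs at pinching 1/5.

## 1. Introduction

A Yang–Mills connection $A$ is *weakly stable* if its second variation $Q_A$ is nonnegative. It is *stable* if $Q_A(b)>0$ for all $b\ne0$ with $d_A^*b=0$. A metric of positive sectional curvature $K$ is *pointwise δ-pinched* if $K_{\min}(x)>\delta K_{\max}(x)$ at each point, as in the Brendle–Schoen sphere theorem. It is *globally δ-pinched* if $\min K>\delta\max K$.

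Simons proved that weakly stable Yang–Mills connections on the round $S^n$, $n\ge5$, are flat; see Bourguignon–Lawson [BL]. Han, Jin and Wen [HJW] extended this to Yang–Mills–Higgs pairs. These proofs use the conformal vector fields of the sphere, and the basic question is whether curvature pinching alone forces instability. For minimal submanifolds this is the conjecture of Lawson and Simons [LS]. Han and Wen [HW1] state the gauge-theoretic version as follows, with pinching defined pointwise.

> **Question.** Let $M$ be compact, simply connected and ¼-pinched. Is every stable Yang–Mills connection on $M$ flat?

In view of Simons' theorem, the relevant dimensions are $n\ge5$. The best previous results known to us all point towards a positive answer.

* Ohnita and Pan [OP] proved flatness under *global* $\delta(n)$-pinching for some $\delta(n)<1$. Han and Wen [HW2] gave another proof with different constants. Howard [Ho] had proved the analogue for minimal submanifolds.
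* Han and Wen [HW1] proved flatness for the metrics $e^{2\varphi}g_{\rm round}$ with $\Delta\varphi+(n-4)|d\varphi|^2<4$, where $\Delta=\operatorname{div}\operatorname{grad}$.

Our main theorem answers the Question negatively, for every pinching constant.

**Theorem A.** *For every $\varepsilon>0$ there are a smooth metric $g$ on $S^5$ and a function $k:S^5\to(0,1]$ with the following properties.*

1. *At each point $x$, all eigenvalues of the curvature operator lie in $[(1-\varepsilon)k(x),(1+\varepsilon)k(x)]$. Moreover $\|g-g_{\rm round}\|_{C^1}<\varepsilon$.*
2. *The trivial $SU(2)$-bundle over $(S^5,g)$ carries a smooth, irreducible, stable Yang–Mills connection. In particular this connection is not flat.*

The construction has two further consequences. The theorem of [HJW] fails on these spheres (Corollary 9). The original Lawson–Simons conjecture, read with pointwise pinching, fails for closed geodesics in every odd dimension (Proposition 2).

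The next theorem shows that a counterexample cannot be conformal to the round sphere. For minimal submanifolds, results of this kind are due to Franz–Trinca [FT] and Chen [Ch].

**Theorem B.** *Let $n\ge5$, and let $g$ be conformal to the round metric on $S^n$ with $K\ge0$. Then every weakly stable Yang–Mills connection on $(S^n,g)$, with any compact structure group, is flat.*

Finally, let $g_\tau$ be the Berger metric on $S^5$, obtained by scaling the Hopf fibres by $\tau$. Its sectional curvatures fill the interval between $\tau^2$ and $4-3\tau^2$.

**Theorem C.** *For $0<\tau^2<4/3$, the sphere $(S^5,g_\tau)$ carries a non-flat weakly stable Yang–Mills connection if and only if $\tau^2\le1/2$. In particular, no global pinching constant below $1/5$ excludes such connections in dimension five.*

We do not settle the version of the Question with global ¼-pinching, since the function $k$ in Theorem A is very small near a circle. We also do not settle the pointwise version in dimensions $n\ge6$.

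**Idea of the proof of Theorem A.** We twist the round metric slightly, so that a great circle $\gamma$ acquires normal holonomy. We then lower the curvature near $\gamma$, slowly as a function of the logarithm of the distance. This preserves both the pointwise pinching and the holonomy, and it makes $\gamma$ stable. Holonomy stabilizes short Hopf fibres of Berger spheres in the same way; see [TU].

Next we place a small instanton on each normal space of $\gamma$. One factor of $\mathrm{Spin}(4)=Sp(1)\times Sp(1)$ in the holonomy holds its centre in place. A much smaller twist in the other factor balances its scale.

Brendle [Br] reduced the gluing of instantons along minimal submanifolds to balancing conditions, and our relation $k\approx\beta^2$ below corresponds to his scale equation. We need the sign of the whole Hessian, so we give an independent construction.

## 2. Conventions

Let $YM(A)=\frac12\int|F_A|^2$. Unmarked norms are $L^2$ norms. For any connection put
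$$Q_A(b)=\|d_Ab\|^2+\int\langle F_A,[b\wedge b]\rangle,\qquad H_A(b)=Q_A(b)+\|d_A^*b\|^2 .$$
The Weitzenböck formula [BL] reads
$$H_A(b)=\int|\nabla_Ab|^2+\mathrm{Ric}(b,b)+2\langle F_A,[b\wedge b]\rangle. \tag{1}$$
It gives the localization identity
$$H_A(\zeta b)=H_A(b,\zeta^2b)+\int|d\zeta|^2|b|^2. \tag{2}$$

Let $L_A$ be the elliptic operator of the form $H_A$. If $A$ is Yang–Mills, then $Q_A(b+d_A\sigma)=Q_A(b)$, and hence
$$L_Ad_A\sigma=d_Ad_A^*d_A\sigma. \tag{3}$$
If $A$ is anti-self-dual on a 4-manifold and $b$ has compact support, then
$$Q_A(b)=2\|d_A^+b\|^2. \tag{4}$$

In §§3–7 we identify $SU(2)=Sp(1)\subset\mathbb H$. Parameters are chosen in the following order:

1. small numbers $\eta,\alpha>0$;
2. a function $\psi$;
3. a number $\beta>0$, with $\beta/\alpha$ below a small absolute constant;
4. a radius $r_1$;
5. a sufficiently small scale $\ell>0$.

**The constants $C,c>0$ are absolute.** The constants $C_*$ and the symbols $O(\cdot)$, $o(\cdot)$, which refer to $\ell\to0$, may depend on all the earlier choices.

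## 3. The metrics

Write points of $S^5\subset\mathbb C\times\mathbb H$ as $(e^{is}\cos r,\theta\sin r)$, with $\theta\in Sp(1)$ and $0\le r\le\pi/2$. Let $\gamma=\{r=0\}$. Fix a smooth cutoff $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

Let $k(r)\in(0,1]$ be smooth, constant near $0$, equal to $1$ for $r\ge\eta$, and such that
$$|rk'|+|r^2k''|\le\eta k. \tag{5}$$
Put $f=\cos(\sqrt k\,r)$ and $h=\sin(\sqrt k\,r)/\sqrt k$, and define
$$g=dr^2+f^2ds^2+h^2\,\big|d\theta+\chi(r)(\alpha\, i\theta+\beta\,\theta i)\,ds\big|^2. \tag{6}$$

**Lemma 1.** *The metric $g$ is smooth, and $\|g-g_{\rm round}\|_{C^1}\le C(\eta+\alpha)$. Every eigenvalue of its curvature operator differs from $k(r)$ by at most $C(\eta+\alpha)k(r)$.*

*Proof.* If $k\equiv1$, then (6) is smooth and within $C\alpha$ of the round metric in $C^2$. This handles the region $r\ge\eta$.

On $r\le\frac12$ use the local coordinate
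$$y=r\,e^{i\alpha s}\theta e^{i\beta s}\in\mathbb H .$$
In the coordinates $(s,y)$ the metric is $dr^2+f^2ds^2+h^2g_{S^3}$. Near $\gamma$ this is a constant curvature metric in Fermi coordinates, so it is smooth. The eigenvalues of its curvature operator are
$$-\frac{f''}{f},\qquad-\frac{h''}{h},\qquad-\frac{f'h'}{fh},\qquad\frac{1-h'^2}{h^2}.$$
They all equal $k$ when $k$ is constant.

Both $f$ and $h/r$ are entire functions of $kr^2$. By (5), the terms containing derivatives of $k$ contribute to $f',f'',h',h''$ at most $C\eta kr$, $C\eta k$, $C\eta kr^2$, $C\eta kr$ respectively. Since $f\ge\frac12$ and $h\ge r/2$, the curvature estimate follows. Finally, replacing $1$ by $k$ changes the metric only on $r\le\eta$, and by at most $C\eta$ in $C^1$. ∎

Condition (5) allows $k(0)$ to be arbitrarily small: let $\log k$ vary slowly over a long interval of $\log r$.

**Proposition 2.** *For every $m\ge1$ and $\delta<1$, some pointwise δ-pinched metric on $S^{2m+1}$ has an embedded closed geodesic whose index form is positive definite on normal fields.*

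*Proof.* In (6) take $\theta\in S^{2m-1}\subset\mathbb C^m$, omit the $\beta$-term, and choose $k(0)<\alpha^2$. The proof of Lemma 1 is unchanged. The circle $\gamma$ is a geodesic of length $2\pi$. In a parallel frame, normal fields satisfy $V(s+2\pi)=e^{2\pi i\alpha}V(s)$. Hence
$$\int|V'|^2-k(0)|V|^2\ge(\alpha^2-k(0))\int|V|^2. \qquad ∎$$

For Theorem A we take
$$k(r)=\beta^2\big(1-\psi(r/\ell)\big)\quad\text{on }T=\{r<2r_1\}, \tag{7}$$
where $\psi\in C_c^\infty(0,\infty)$ is chosen in §4 and is small enough for (5). On $[2r_1,\eta]$ we let $k$ increase from $\beta^2$ to $1$, independently of $\ell$. This is compatible with (5) if $r_1$ is small. Lemma 1 gives part 1 of Theorem A.

The tube $T$ is an open subset of the flat manifold
$$Y=(\mathbb R\times\mathbb H)\big/\big[(s,y)\sim(s+2\pi,e^{2\pi i\alpha}ye^{2\pi i\beta})\big],\qquad g_Y=ds^2+|dy|^2 .$$
By (5) and (7),
$$|\partial^m(g-g_Y)|\le C\beta^2r^{2-m}\quad\text{on }T,\qquad m=0,1,2. \tag{8}$$

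Let $\Gamma$ be the compact group of transformations
$$(s,\theta)\mapsto(\pm s+s_0,\;p\theta q^{-1}),$$
where $p,q\in e^{i\mathbb R}$ for the plus sign and $p,q\in je^{i\mathbb R}$ for the minus sign. It preserves $g$ and $g_Y$. It contains the free Hopf action $(s,\theta)\mapsto(s+s_0,e^{is_0}\theta)$. Below, *invariant* means $\Gamma$-invariant.

## 4. Approximate solutions

For $|t|\le1$ put $\rho=\ell e^t$. Let $\omega=(\ell^2+r^2)^{1/2}$.

### The instanton

The basic instanton on $\mathbb H$ and its curvature are
$$B_\rho=\frac{\operatorname{Im}(y\,d\bar y)}{\rho^2+r^2},\qquad G_\rho=\frac{\rho^2\,dy\wedge d\bar y}{(\rho^2+r^2)^2}.$$
We often omit the subscript. Orient $\mathbb H$ so that $G$ is anti-self-dual. Then
$$|\iota_XG|^2=\tfrac12|X|^2|G|^2\quad\text{for every vector }X. \tag{9}$$
Let $Q_4$ be the form $H_B$ on $\mathbb H$. By (4), $Q_4(b)=2\|d_B^+b\|^2+\|d_B^*b\|^2$. Define
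$$\mathcal Z=\{\iota_XG:\ X(y)=v+y\xi,\ \ v,\xi\in\mathbb H\}\subset L^2(\mathbb H),$$
and let $P$ be the $L^2$ projection onto $\mathcal Z$.

**Lemma 3.** *The elements of $\mathcal Z$ satisfy $d_B^+z=0$ and $d_B^*z=0$. Let $b$ be a smooth $\operatorname{Im}\mathbb H$-valued 1-form on $\mathbb H$, supported in $r\le R$ with $R\ge\rho$. Let $z\in\mathcal Z$ be its projection to $\mathcal Z$ in $L^2(r\le\rho)$. Then:*

* (a) $\|\nabla_B(b-z)\|^2+\|(b-z)/r\|^2\le CQ_4(b)$;
* (b) $\int_{r\ge\sqrt\ell}|b|^2r^{-2}\le C(Q_4(b)+\|b\|^2)$;
* (c) $\|b-Pb\|^2\le CR^2Q_4(b)+C(\ell/R)^2\|b\|^2$.

*Proof.* The fields $X=v+y\xi$ are conformal, so the Bianchi identity gives $d_B^+\iota_XG=0$. The skew part of $\nabla X$ is self-dual, so $d_B^*G=0$ gives $d_B^*\iota_XG=0$.

Let $\dot H^1$ be the completion of $C_c^\infty$ in the norm $\|\nabla_Bb\|$. It is classical that the null space of $Q_4$ is exactly $\mathcal Z$ (compare [Br, §2]). We recall the reason.

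After complexification, $d_B^*\oplus d_B^+$ is equivalent to two copies of the chiral Dirac operator coupled to the adjoint bundle. A solution in $\dot H^1\subset L^4$ is bounded by a multiple of $r^{-1}$, by interior estimates. By conformal invariance it defines harmonic spinors on $S^4\setminus\{\infty\}$ growing at most like $\mathrm{dist}^{-2}$, and such a singularity is removable. On $S^4$ the kernel has dimension $4$, by the index theorem and the vanishing theorem in [AHS]. So the null space has real dimension at most $8=\dim\mathcal Z$.

For (a), scale to $\rho=1$. By the Kato and Hardy inequalities, $\|b/r\|\le\|\nabla_Bb\|$. Since $r^2|G|\to0$ at infinity, the curvature term in (1) is a compact form on $\dot H^1$. Thus the nonnegative form $Q_4$ is coercive on any closed complement of $\mathcal Z$. This proves (a).

By scaling and finite dimensionality, $|z|\le C\ell r^{-3}\|b\|$ for $r\ge\rho$. Together with (a) this gives (b). It also gives (c), because
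$$\|b-Pb\|\le\|b-z\|\le R\,\|(b-z)/r\|+\|z\|_{L^2(r\ge R)}. \qquad ∎$$

### The connections $A_t$

On the trivial bundle over $S^5\setminus\gamma$ define
$$A_t=u_t\,\vartheta,\qquad u_t=\chi(2r)\frac{\rho^2}{\rho^2+r^2},\qquad\vartheta=\theta^{-1}d\theta+\alpha\,\theta^{-1}i\theta\,ds .$$
We call this the *outer gauge*. The gauge transformation $\theta$ turns $A_t$ into
$$(u_t-1)\,d\theta\,\theta^{-1}+\alpha u_t\,i\,ds,$$
which is smooth on all of $S^5$. So $A_t$ is a smooth connection on the trivial bundle over $S^5$.

The group $\Gamma$ acts on connections and adjoint-valued forms, through $\mathrm{Ad}_q$ in the outer gauge and through $\mathrm{Ad}_p$ in the global one. Each $A_t$ is invariant.

On the universal cover of $\{r\le\frac14\}$ put $\phi=e^{i\alpha s}\theta$, so that $\vartheta=\phi^{-1}d\phi$. The gauge transformation $\phi$ turns $A_t$ into the pull-back of $B_\rho$ by $(s,y)\mapsto ye^{-i\beta s}$. In this *inner gauge*,
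$$A_t=B_\rho+\beta\Phi\,ds,\qquad\Phi=\frac{y\,i\,\bar y}{\rho^2+r^2},\qquad F_{A_t}=G_\rho-\beta\,ds\wedge\iota_{yi}G_\rho. \tag{10}$$
This is a Euclidean version of the dyonic instanton of [LT]. The deck transformation acts on the adjoint bundle by $\mathrm{Ad}(e^{2\pi i\alpha})$, so $B_\rho$ itself also defines a connection over $Y$.

Set
$$W(t)=\frac\pi2\beta^2\int_{\mathbb H}\psi(|y|)\,|y|^2\,|G_{e^t}|^2\,dy .$$
The density $|G_{e^t}|^2$ is a constant multiple of $(r\cosh(t-\log r))^{-4}$. Its first and second $t$-derivatives at $t=0$ are linearly independent functions of $r$. We can therefore **choose $\psi$ so that**
$$W'(0)=0,\qquad W''(0)>0. \tag{11}$$
Multiplying $\psi$ by a small positive number ensures (5).

### Norms

For adjoint-valued tensors put
$$\|b\|_1^2=\|\nabla_{A_t}b\|^2+\|b\|^2,\qquad N(b)=\|\omega\nabla_{A_t}b\|^2+\|b\|^2 .$$
Let $U=\{r\ge\frac12\}$. The metric $g$ is uniformly equivalent to the round one. Kato's inequality and the scalar Hardy and Poincaré inequalities give
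$$\|b/r\|\le C\|b\|_1,\qquad\|b\|\le C\big(\|\nabla_{A_t}b\|+\|b\|_{L^2(U)}\big). \tag{12}$$
Since $|A_t-A_0|\le C/\omega$, changing $t$ changes each of $\|\cdot\|_1$ and $N$ by at most an absolute factor.

For every invariant function $\varrho\ge0$ and *every* $b$,
$$\int\varrho\,|b|^2\le C\|\varrho\|\,\|b\|_1^2. \tag{13}$$
Indeed, the square root of the Hopf average of $|b|^2$ is a function on $\mathbb{CP}^2$ with $H^1$ norm at most $C\|b\|_1$, and $H^1(\mathbb{CP}^2)\subset L^4$. In particular, $\|b\|_{L^4}\le C\|b\|_1$ for invariant $b$.

**Lemma 4.** *The following hold uniformly for $|t|\le1$.*

* (a) $|F_{A_t}|\le C\ell^2\omega^{-4}$, *and* $\|\partial_t^mA_t\|_1\le C_m$ *for* $m\ge1$.
* (b) $|d_{A_t}^*F_{A_t}|\le C\beta^2\ell^2\omega^{-3}$ *on* $T$, *and* $|d_{A_t}^*F_{A_t}|\le C_*\ell^2$ *outside* $T$.
* (c) $d_{A_0}^*(A_t-A_0)=0$.
* (d) $YM(A_t)=E_0+\ell^2W(t)+O(\ell^3)$, *where* $E_0=\pi\int_{\mathbb H}|G_1|^2$.

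*Proof.* (a) Use (10) on $r\le\frac14$ and the outer gauge elsewhere. They give the curvature bound, and also $|\partial_t^mA_t|+\omega|\nabla\partial_t^mA_t|\le C_m\ell^2\omega^{-3}$. Now integrate.

(b) First compute with the metric $g_Y$. We have $d_B^*G=0$ and $d_B^*\iota_{yi}G=0$. So by (10), the only term of $d_{A_t}^*F_{A_t}$ is $\beta^2[\Phi,\iota_{yi}G]$, which satisfies the bound. By (8), passing to $g$ adds at most $C\beta^2(r^2|\nabla F|+r|F|)\le C\beta^2\ell^2\omega^{-3}$. Outside $T$, the form $A_t$ is $O(\ell^2)$ in $C^2$ in the outer gauge.

(c) The form $A_t-A_0=(u_t-u_0)\vartheta$ is supported in $r\le\frac12$, where
$$g=dr^2+f^2ds^2+h^2|\vartheta+\beta i\,ds|^2.$$
The vector fields dual to its components are combinations of left-invariant fields on $\mathbb R\times Sp(1)\ni(s,\phi)$, with coefficients depending only on $r$. They are therefore divergence free. The bracket term in $d_{A_0}^*$ is a multiple of $\sum_a[\vartheta(e_a),\vartheta(e_a)]=0$.

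(d) By (9), the radial and tangential parts of $G$ have equal Euclidean norm. Hence on $T$,
$$|G|_g^2\,dv_g=\frac f2\Big(\frac hr+\frac rh\Big)|G|^2\,ds\,dy=\big(1-\tfrac12kr^2+O(r^4)\big)|G|^2\,ds\,dy .$$
By (9) again, the second term of $F_{A_t}$ contributes $(\frac12\beta^2r^2+O(r^4))|G|^2\,ds\,dy$. Insert (7) and rescale $y$ by $\ell$. The $r^4$ terms contribute $O(\ell^4|\log\ell|)$, and the region $r\ge2r_1$ contributes $O(\ell^4)$. ∎

## 5. Linear estimates

Fix $|t|\le1$ and write $H=H_{A_t}$. For $b$ supported in $T$, write $b=b_s\,ds+b'$ in the coordinates $(s,y)$. Let $H_Y$ and $\nabla^Y$ be the form (1) and the covariant derivative for the pair $(g_Y,B_\rho)$. Then
$$H_Y(b)=\|\partial_sb\|^2+\|\nabla_Bb_s\|^2+\int_0^{2\pi}Q_4(b')\,ds, \tag{14}$$
where $\nabla_B$ differentiates only in $y$.

**Lemma 5.** *If $b$ is supported in $T$, then*
$$N(b)\le C\big(H_Y(b)+\|b\|^2\big),\qquad H(b)\ge\tfrac14H_Y(b)-C\beta^2\|b\|^2. \tag{15}$$
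*If $b$ is supported in $r\ge\sqrt\ell$, then*
$$H(b)\ge c\|b\|_1^2. \tag{16}$$

*Proof.* We have $\omega^2|G|\le C$, and $H_Y$ is the squared $L^2$ norm of a first-order operator. Therefore
$$\|\nabla^Y(\omega b)\|^2\le H_Y(\omega b)+C\|b\|^2\le C(H_Y(b)+\|b\|^2).$$
Since $|\nabla_{A_t}b-\nabla^Yb|\le C|b|$, the first inequality in (15) follows.

Next keep the metric $g_Y$ and replace $B_\rho$ by $A_t$ in (1). The term $\|\partial_sb\|^2$ becomes
$$\|\partial_sb+\beta[\Phi,b]\|^2\ge\tfrac12\|\partial_sb\|^2-C\beta^2\|b\|^2 .$$
By Hardy's inequality on the slices $\{s=\text{const}\}$, the new curvature term is bounded in absolute value by
$$C\beta\int r^{-1}|b_s||b'|\le\tfrac12\|\nabla_Bb_s\|^2+C\beta^2\|b\|^2 .$$
By (8), replacing $g_Y$ by $g$ then changes the form by at most $C\beta^2N(b)$. For small $\beta$ this proves the second inequality in (15).

For (16), Lemma 1 gives $\mathrm{Ric}\ge0$ everywhere and $\mathrm{Ric}\ge1$ on $U$. On $r\ge\sqrt\ell$ we have $|F_{A_t}|\le C\ell r^{-2}$. Now apply (1) and (12). ∎

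Choose smooth radial functions with $\zeta_1^2+\zeta_2^2=1$ and
$$\zeta_1=1\ \text{ on }r\le\ell^{1/2},\qquad\zeta_1=0\ \text{ on }r\ge\ell^{1/4},\qquad|d\zeta_i|\le\frac{C}{r|\log\ell|}.$$
Write $b_i=\zeta_ib$. By (2),
$$H(b_1)+H(b_2)\le H(b)+\frac{C}{|\log\ell|^2}\int_{\ell^{1/2}\le r\le\ell^{1/4}}\frac{|b|^2}{r^2}. \tag{17}$$
Also $\|b\|_1^2\le\|b_1\|_1^2+\|b_2\|_1^2$ and $N(b)\le N(b_1)+N(b_2)$.

Let $\mathcal H$ be the space of invariant adjoint-valued 1-forms of class $H^1$. Define
$$\Lambda(b)=\int_{r\le\ell}\langle b,\iota_yG_\ell\rangle_{g_Y}\,dv_{g_Y},\qquad\mathcal X=\mathcal H\cap\ker\Lambda .$$
Since $\partial_tB_\rho=-\iota_yG_\rho$, we have $\Lambda(\partial_tA_t)\neq0$.

**Proposition 6.** *For $b\in\mathcal X$ we have $H_{A_0}(b)\ge c\|b\|_1^2$.*

*Proof.* We may assume $b$ is smooth. Apply Lemma 3, with $\rho=\ell$, to $b_1'$ on each slice. The resulting family $z(s)=\iota_{v(s)+y\xi(s)}G$ is invariant.

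The stabilizer of the slice $s=0$ acts by $v\mapsto pvq^{-1}$ and $\xi\mapsto q\xi q^{-1}$. So $v(0)=0$ and $\xi(0)$ is real. As $\Gamma$ is transitive on slices, $z$ is a constant multiple of $\iota_yG$. The condition $\Lambda(b)=0$ now gives $z=0$.

By (14) and Lemma 3(a), $H_Y(b_1)\ge c\|\nabla^Yb_1\|^2$. Hardy's inequality gives $\|b_1\|\le C\ell^{1/4}\|\nabla^Yb_1\|$. Thus (15) yields $H(b_1)\ge c\|b_1\|_1^2$. The same bound holds for $b_2$ by (16). By (12), the error term in (17) is $o(1)\|b\|_1^2$. ∎

Now drop the symmetry. A family $z(s)=\iota_{v(s)+y\xi(s)}G_\rho$ defines a form on $Y$ exactly when
$$v(s+2\pi)=e^{2\pi i\alpha}v(s)e^{2\pi i\beta},\qquad\xi(s+2\pi)=e^{-2\pi i\beta}\xi(s)e^{2\pi i\beta}.$$
By (9), its squared norm on a slice is a positive linear combination of $|v|^2$ and $|\xi|^2$.

Split $\mathbb H=\mathbb C\oplus\mathbb Cj$. The Fourier frequencies of $v$ lie in $\alpha\pm\beta+\mathbb Z$. Those of $\xi$ lie in $\mathbb Z$ and $-2\beta+\mathbb Z$. Let $\mathcal L$ be the four-dimensional space of families with
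$$v=0,\qquad\xi(s)=e^{-i\beta s}\xi_0e^{i\beta s},\qquad\xi_0\in\mathbb H .$$
All remaining frequencies have modulus at least $\alpha/2$. Therefore
$$\|\partial_sz\|\ge\tfrac\alpha2\|z\|\quad\text{if }z\perp\mathcal L. \tag{18}$$

**Proposition 7.** *If $\zeta_1b\perp\mathcal L$ in $L^2(Y)$, then $H_{A_t}(b)\ge c\alpha^2N(b)$.*

*Proof.* We first control the error in (17). Take radial functions $\tilde\zeta_1^2+\tilde\zeta_2^2=1$, independent of $\ell$, with $\tilde\zeta_1$ supported in $T$ and equal to $1$ on $r\le r_1$. By (2), (15) and (16),
$$H_Y(\tilde\zeta_1b)\le4H(b)+C_*\|b\|^2 .$$
Apply Lemma 3(b) to $\tilde\zeta_1b'$ and Hardy's inequality to $\tilde\zeta_1b_s$. They bound the integral in (17) by $CH(b)+C_*\|b\|^2$. Hence
$$H(b_1)+H(b_2)\le\big(1+C|\log\ell|^{-2}\big)H(b)+o(1)\|b\|^2. \tag{19}$$

The slicewise projection $P$ commutes with $\partial_s$, and $Pb_1'\perp\mathcal L$. So (18) gives $\|Pb_1'\|^2\le4\alpha^{-2}H_Y(b_1)$. Lemma 3(c) with $R=\ell^{1/4}$, and Hardy's inequality for the $ds$-component, give
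$$\|b_1-Pb_1'\|^2\le o(1)\big(H_Y(b_1)+\|b_1\|^2\big).$$
Therefore $\|b_1\|^2\le C\alpha^{-2}H_Y(b_1)$. Since $\beta/\alpha$ is small, (15) gives
$$H(b_1)\ge\tfrac18H_Y(b_1)\ge c\alpha^2N(b_1).$$
By (16), $H(b_2)\ge cN(b_2)$. Insert both bounds into (19). ∎

## 6. The exact solution

On $A_0+\mathcal H$ consider
$$\mathcal E(A)=YM(A)+\tfrac12\|d_{A_0}^*(A-A_0)\|^2 .$$
This is a polynomial of degree four in $A-A_0$. By (13) and $\|F_{A_0}\|\le C$, its coefficients are multilinear forms whose norms with respect to $\|\cdot\|_1$ are bounded by absolute constants. Its Hessian at $A_0$ is $H_{A_0}$.

**Reduction to one variable.** By Proposition 6 there is an absolute $\varepsilon_0>0$ such that $D^2\mathcal E(A)\ge c\|\cdot\|_1^2$ on $\mathcal X$ whenever $\|A-A_0\|_1\le2\varepsilon_0$. By Lemma 4(a) there is an absolute $t_0>0$ with $\|A_t-A_0\|_1\le\varepsilon_0$ for $|t|\le t_0$. Lemma 4(b),(c) and (12) give
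$$\|D\mathcal E(A_t)\|_{\mathcal H^*}\le C\|r\,d_{A_t}^*F_{A_t}\|=O(\ell^2|\log\ell|^{1/2})=O(\ell^{3/2}).$$

The function $a\mapsto\mathcal E(A_t+a)$ is uniformly convex on the $\varepsilon_0$-ball of $\mathcal X$. It therefore has a unique minimizer $a_t$. This minimizer satisfies $\|a_t\|_1=O(\ell^{3/2})$, so it is interior. By Lemma 4(d),
$$e(t):=\mathcal E(A_t+a_t)=E_0+\ell^2W(t)+\mathcal R(t),\qquad\|\mathcal R\|_{C^0}=O(\ell^3).$$

By the implicit function theorem, $a_t$ is smooth in $t$. Differentiate the equation $D\mathcal E(A_t+a_t)|_{\mathcal X}=0$ repeatedly, using Lemma 4(a) and the uniform convexity. Each $t$-derivative of $a_t$, and hence of $\mathcal R$, is bounded independently of $\ell$. Interpolation on $[-t_0,t_0]$ gives
$$\|\mathcal R\|_{C^2}\le C\|\mathcal R\|_{C^0}^{5/7}\|\mathcal R\|_{C^7}^{2/7}=O(\ell^{15/7})=o(\ell^2).$$
By (11) there is $t_*=o(1)$ with $e'(t_*)=0$ and $e''(t_*)>0$. Put
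$$A_*=A_{t_*},\qquad a=a_{t_*},\qquad A=A_*+a .$$

Since $\Lambda(\partial_tA_t)\ne0$, the map $(t,a)\mapsto A_t+a$ is a local chart for $A_0+\mathcal H$. Thus **$A$ is a critical point of $\mathcal E$, and $D^2\mathcal E(A)$ is positive definite on $\mathcal H$.** Moreover $\|A-A_0\|_1=o(1)$.

**Smoothness.** Put $m=A-A_0$. Averaging test forms over $\Gamma$ shows that $d_A^*F_A+d_{A_0}d_{A_0}^*m=0$ weakly on $S^5$. This is an elliptic system with the Laplacian as principal part and nonlinear terms of the types $m\cdot\nabla m$ and $m^3$. By invariance under the free Hopf action, it is locally a system in four variables.

The usual regularity argument for Coulomb gauges now applies. Regard the system as linear, with first-order coefficients in $L^4$ and zeroth-order coefficients in $L^2$. These norms are small on small balls, so $m\in W^{2,p}$ for all $p<2$. Bootstrapping shows that $m$ is smooth.

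**The Yang–Mills equation.** Let $\sigma$ be an invariant section of the adjoint bundle. On $U$ we have $A_0=0$ in the outer gauge. The mean of $\sigma$ over $U$ is fixed by $\mathrm{Ad}_i$ and $\mathrm{Ad}_j$, so it vanishes. Poincaré's inequality on $U$ and (12) give $\|\sigma\|_1\le C\|d_{A_0}\sigma\|$. Since $\|m\|_{L^4}=o(1)$, we obtain
$$\int\langle d_{A_0}\sigma,d_A\sigma\rangle\ge c\|\sigma\|_1^2. \tag{20}$$
Take $\sigma=d_{A_0}^*m$. Gauge invariance of $YM$ gives
$$0=D\mathcal E(A)(d_A\sigma)=\int\langle d_{A_0}\sigma,d_A\sigma\rangle .$$
Hence $\sigma=0$, and so $d_A^*F_A=0$.

**Irreducibility.** Suppose $\sigma$ is an $A$-parallel section of the adjoint bundle with $|\sigma|=1$. Then $[F_A,\sigma]=0$. At each point $G$ is a multiple of an isometry $\Lambda^-\to\operatorname{Im}\mathbb H$, so $|[G,\sigma]|\ge c|G|$. By (10), $\|[F_{A_*},\sigma]\|\ge c$. This contradicts $\|F_A-F_{A_*}\|=o(1)$.

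## 7. Stability

### Invariant variations

Let $b\ne0$ be invariant with $d_A^*b=0$. By (20) and the Lax–Milgram lemma, there is an invariant $\sigma$ such that $\tilde b=b+d_A\sigma$ satisfies $d_{A_0}^*\tilde b=0$. We have $\tilde b\neq0$ because $b\perp d_A\sigma$. Therefore
$$Q_A(b)=Q_A(\tilde b)=D^2\mathcal E(A)(\tilde b,\tilde b)>0. \tag{21}$$

### A sharper bound on the correction

The bound $\|a\|_1=O(\ell^{3/2})$ is too weak to transfer Proposition 7 to $A$. We improve it near $\gamma$ by a weighted estimate of Agmon type.

**Lemma 8.** *For all $b$, $\ |H_A(b)-H_{A_*}(b)|\le C\beta^2N(b)$.*

*Proof.* Let $\mu=\min\{1,(\ell/r)^\nu\}$, where $\nu\in(0,1)$ is a small absolute constant. Then $|d\mu|\le\nu\mu/r$. Both $\mu a$ and $\mu^2a$ lie in $\mathcal X$, because $\mu=1$ on $r\le\ell$. We claim that
$$\|\mu a\|_1\le C\beta^2\ell^2. \tag{22}$$

By (2), (12) and Proposition 6,
$$H_{A_0}(a,\mu^2a)\ge(c-C\nu^2)\|\mu a\|_1^2 .$$
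Fix $\nu$ so that $C\nu^2\le c/2$. Since $A$ is critical,
$$0=D\mathcal E(A_*)(\mu^2a)+\int_0^1D^2\mathcal E(A_*+xa)(a,\mu^2a)\,dx .$$
Write $A_*+xa=A_0+m_x$, so that $\|m_x\|_1=o(1)$. The integrand differs from $H_{A_0}(a,\mu^2a)$ by at most
$$C\int|m_x|\,|\mu a|\Big(|\nabla(\mu a)|+\frac{|\mu a|}r\Big)+\big(|\nabla m_x|+|m_x|^2\big)|\mu a|^2 .$$
By (12) and (13) this is $o(1)\|\mu a\|_1^2$. Using Lemma 4(b),(c) and Hardy's inequality, we conclude that
$$\|\mu a\|_1\le C\|\mu r\,d_{A_*}^*F_{A_*}\|\le C\beta^2\ell^2\Big(\int_0^\infty\mu^2r^5\omega^{-6}\,dr\Big)^{1/2}+C_*\ell^{2+\nu}.$$
The integral is an absolute constant. This proves (22) for small $\ell$.

Now use (1), with $\nabla=\nabla_{A_*}$, and the inequality $1\le\mu\omega^2/\ell^2$:
$$\begin{aligned}|H_A(b)-H_{A_*}(b)|&\le C\int|a||b||\nabla b|+(|\nabla a|+|a|^2)|b|^2\\&\le C\ell^{-2}\int|\mu a|\,|\omega b|\,|\omega\nabla b|+\mu(|\nabla a|+|a|^2)\,|\omega b|^2 .\end{aligned}$$
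Apply Cauchy–Schwarz to the first term. Then apply (13) to $\omega b$, with $\varrho=|\mu a|^2$ and with $\varrho=\mu(|\nabla a|+|a|^2)$. Since $\|\omega b\|_1^2\le CN(b)$, the total is at most $C\ell^{-2}\|\mu a\|_1N(b)$. Now use (22). ∎

### The remaining variations

Use Proposition 7 with $t=t_*$, Lemma 8, and the smallness of $\beta/\alpha$. They give
$$H_A(b)\ge c\alpha^2\|b\|^2\quad\text{whenever }\zeta_1b\perp\mathcal L. \tag{23}$$

Let $\mathcal N$ be the space of forms with zero $\Gamma$-average. It is preserved by $L_A$. The element $\iota_yG$ of $\mathcal L$ is invariant, so on $\mathcal N$ the hypothesis of (23) amounts to at most three linear conditions. By the min–max principle, **$L_A|_{\mathcal N}$ has at most three eigenvalues below $c\alpha^2$**, counted with multiplicity.

We now exhibit three such eigenvalues and show that they are positive. For $v\in\operatorname{Im}\mathbb H$ let $\sigma_v=(1-u_{t_*})v$ in the outer gauge. These sections extend smoothly across $\gamma$ and have zero $\Gamma$-average. They satisfy
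$$\|\sigma_v\|\ge c|v|,\qquad|d_{A_*}\sigma_v|\le C\ell^2\omega^{-3}|v| .$$
Since also $\|a\|=o(1)$, we get $\|d_A\sigma_v\|=o(1)\|\sigma_v\|$.

Hence $d_A^*d_A$ has three orthonormal eigensections with zero average and eigenvalues $o(1)$. These eigenvalues are positive because $A$ is irreducible. By (3), applying $d_A$ produces three nonzero orthogonal eigenforms of $L_A$ in $\mathcal N$ with the same eigenvalues. For small $\ell$ they account for the entire spectrum below $c\alpha^2$. Thus $L_A$ is positive definite on $\mathcal N$.

Finally, let $b\neq0$ satisfy $d_A^*b=0$. Write $b=b^\Gamma+b^{\mathcal N}$, where $b^\Gamma$ is the $\Gamma$-average. Both parts are coclosed, and they are $Q_A$-orthogonal. By (21),
$$Q_A(b)=Q_A(b^\Gamma)+H_A(b^{\mathcal N})>0 .$$
This completes the proof of Theorem A. ∎

The theorem of [HJW] concerns the functional
$$\frac12\int|F_A|^2+|d_Au|^2+\frac\lambda4(1-|u|^2)^2 .$$
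For $\lambda>0$ it says that weakly stable critical points on the round $S^n$, $n\ge5$, have $F_A=0$ and $|u|=1$. Both conclusions fail on our spheres.

**Corollary 9.** *Let $g$ and $A$ be as in Theorem A, and let the Higgs field take values in the adjoint bundle. For all small $\lambda>0$, the pair $(A,0)$ is a stable Yang–Mills–Higgs pair.*

*Proof.* The pair is critical, and its Hessian is $Q_A(b)+\|d_Aw\|^2-\frac\lambda2\|w\|^2$. The first eigenvalue of $d_A^*d_A$ is positive by irreducibility. ∎

## 8. Proof of Theorem B

In this section norms and derivatives refer to the round metric $g_0$. Let $x_a$ be the coordinate functions on $S^n$, and let $V_a=\nabla x_a$. Then
$$\nabla V_a=-x_a\,\mathrm{Id},\qquad\sum x_a^2=1,\qquad\sum x_aV_a=0,\qquad\sum V_a\otimes V_a=g_0^{-1}.$$
The flow $\Psi_s$ of $V_a$ satisfies $\Psi_s^*g_0=\lambda_s^2g_0$, with $\dot\lambda_0=-x_a$. If $A$ is Yang–Mills for a metric $g$ and $F=F_A$, diffeomorphism invariance gives
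$$Q_A(\iota_{V_a}F)=\frac{d^2}{ds^2}\Big|_{s=0}YM_{\Psi_s^*g}(A). \tag{24}$$

Write $g=e^{2\varphi}g_0$, $m=n-4$ and $w=e^{m\varphi}$. Then
$$YM_{\Psi_s^*g}(A)=\frac12\int\lambda_s^m\,(w\circ\Psi_s)\,|F|^2 .$$
The identities above give $\sum_a(V_a-mx_a)^2w=\Delta w-4mw$. Thus, as in [HW1],
$$\sum_aQ_A(\iota_{V_a}F)=\frac12\int(\Delta w-4mw)|F|^2. \tag{25}$$

The new step is to eliminate $\Delta w$ using the *first* variation along the flow of $\nabla\varphi$. In an orthonormal frame diagonalizing $\nabla^2\varphi$, its vanishing reads
$$\int\operatorname{div}(w\nabla\varphi)\,|F|^2=2\int w\sum_{i<j}(\varphi_{ii}+\varphi_{jj})|F_{ij}|^2 .$$
Since $\Delta w=m\operatorname{div}(w\nabla\varphi)$, equation (25) becomes
$$\sum_aQ_A(\iota_{V_a}F)=m\int w\sum_{i<j}(\varphi_{ii}+\varphi_{jj}-2)|F_{ij}|^2 .$$

The sectional curvatures of $g$ satisfy
$$e^{2\varphi}K_{ij}=1-\varphi_{ii}-\varphi_{jj}-\sum_{l\ne i,j}\varphi_l^2 .$$
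So $K\ge0$ implies $\varphi_{ii}+\varphi_{jj}\le1$, and therefore
$$\sum_aQ_A(\iota_{V_a}F)\le-2(n-4)\,YM_g(A).$$
Weak stability forces $F=0$. ∎

## 9. Proof of Theorem C

Let $R$ generate the Hopf action with period $2\pi$, and let $\kappa$ be its dual form for the round metric. Then $g_\tau=g_H+\tau^2\kappa^2$ and $d\kappa=2\Omega$. Here $g_H$ and $\Omega$ are the pull-backs of the Fubini–Study metric and its Kähler form. Write $F=F_H+\kappa\wedge\iota_RF$.

**Instability for $\frac12<\tau^2<\frac43$.** We use the flows of §8 and round norms. Put $Z_s=\lambda_s^{3/2}\Psi_s^*R$. Then
$$YM_{\Psi_s^*g_\tau}(A)=\frac\tau2\int\lambda_s|F|^2+(\tau^{-2}-1)|\iota_{Z_s}F|^2 .$$
At $s=0$ we have $\dot Z=\nabla_{V_a}R-\frac12x_aR$. Summing over $a$ gives
$$\sum\ddot\lambda=-4,\qquad\sum\dot Z\otimes\dot Z=g_H^{-1}+\tfrac14R\otimes R .$$
The field $\sum\ddot Z$ is $U(3)$-invariant, so it is a constant multiple of $R$. Differentiating $|Z_s|^2=\lambda_s$ twice shows that $\sum\ddot Z=-\frac{25}4R$. By (24),
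$$\sum_aQ_A(\iota_{V_a}F)=\frac\tau2\int(4\tau^{-2}-8)|F_H|^2+(6-10\tau^{-2})|\iota_RF|^2 .$$
Both coefficients are negative, so a weakly stable connection is flat.

**Existence for $\tau^2\le\frac12$.** Norms now refer to $g_\tau$. Let $A$ be the pull-back of a non-flat anti-self-dual connection on $\mathbb{CP}^2$. The Levi-Civita connection on $\Lambda^-$ is one, because the Fubini–Study metric is Einstein [AHS].

As in the theory of contact instantons, every connection satisfies
$$YM=\|F_H^+\|^2+\frac1{2\tau^2}\|\iota_RF\|^2-\frac\tau2\int\kappa\wedge\langle F\wedge F\rangle .$$
Along $A+\epsilon b$, the form $\langle F\wedge F\rangle$ changes by
$$d\big(2\epsilon\langle b\wedge F_A\rangle+\epsilon^2\langle b\wedge d_Ab\rangle\big)$$
up to terms of order $\epsilon^3$. For our $A$, each of $F_H^+$, $\iota_RF$ and $\Omega\wedge F$ vanishes. So $A$ is Yang–Mills, and
$$Q_A(b)=2\|(d_Ab)_H^+\|^2+\tau^{-2}\|\iota_Rd_Ab\|^2-2\tau\int\Omega\wedge\langle b\wedge d_Ab\rangle .$$
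Circle-invariant forms are $Q_A$-orthogonal to forms of zero fibre average, so we treat the two kinds separately.

Suppose $b$ has zero fibre average. Subtracting a suitable $d_A\sigma$ of zero average, we may assume $b(R)=0$. Then $\iota_Rd_Ab=\dot b$ is the derivative of $b$ along the fibres, and Wirtinger's inequality gives $\|b\|\le\|\dot b\|$. Hence
$$Q_A(b)\ge\tau^{-2}\|\dot b\|^2-2\|b\|\,\|\dot b\|\ge(\tau^{-2}-2)\|\dot b\|^2\ge0 .$$

Suppose instead that $b=b_H+\sigma\kappa$ is circle-invariant. The definition of $Q_A$, together with (4) on $\mathbb{CP}^2$, gives
$$Q_A(b)=\|d_A^+b_H+2\sigma\Omega\|^2+\|d_A^+b_H\|^2+\tau^{-2}\|d_A\sigma\|^2\ge0 .$$

Thus $A$ is weakly stable. At $\tau^2=\frac12$ the sectional curvatures fill $[\frac12,\frac52]$, so $\min K/\max K=\frac15$. ∎
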